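\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\rr}{\rho^{(2)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ncr}{N_{\mathrm{cr}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title[Dynamical Collapse with Cooper Pairing]{{\bf Dynamical Collapse of Fermionic Stars in \\ Hartree-Fock-Bogoliubov Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}


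\maketitle

\begin{abstract}
We consider the pseudo-relativistic Hartree-Fock-Bogoliubov equations, which describe self-gravitating fermions in the presence of Cooper pairing. We prove that spherically symmetric states of negative energy blow up in finite time, and we bound the lifespan explicitly in terms of energy and particle number. This was left open by Hainzl, Lenzmann, Lewin and Schlein, who treated a model with a cutoff on the angular momentum. We need no cutoff and no moment conditions. For spinless fermions the result covers the whole range $\kappa<4/\pi$ of coupling constants in which the problem was posed; with spin we require $\kappa<2/\pi$. We also show that, when the kinetic energy of a spherically symmetric solution diverges, at least the Chandrasekhar number of particles concentrates at the centre.
\end{abstract}

\section{Introduction and Description of the Problem}

A cold star made of fermions is expected to collapse if its mass exceeds the Chandrasekhar limit. Fr\"ohlich and Lenzmann \cite{FL} proved such a dynamical statement in Hartree theory, and it was extended to Hartree-Fock theory in \cite{HS,HLLS}. Fermions that attract each other can, however, form Cooper pairs, which neither model describes. The mean-field theory that includes pairing is Hartree-Fock-Bogoliubov (HFB) theory; see \cite{BLS}, and \cite{LL} for its application to stars. The purpose of this paper is to prove collapse for the HFB equations. Units are chosen so that $\hbar=c=1$.

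\subsection{Heuristic Discussion}
The argument of \cite{FL,FLb}, whose classical precursor is \cite{GS}, runs as follows. Consider $N$ particles with kinetic energy $K=\sqrt{p^2+m^2}$, gravitational coupling $\kappa$ and total energy $E$. The expected value $a$ of the dilation generator $x\cdot p$ obeys $\dot a\le E$. The second moment of the {\em kinetic energy}, $\langle x\cdot Kx\rangle\ge0$, has time derivative $2a$, up to a term of size $|x|^2$ times the force. For a radial density, Newton's theorem bounds the force by $\kappa N/|x|^2$. If $E<0$, the moment would therefore turn negative in finite time.

Pairing spoils the last step. Two partners at distance $\ell$ from each other, and at distance $r$ from the centre, contribute $\kappa r^2/\ell^2$. Spherical symmetry does not exclude $\ell\ll r$, since the position of the pair may be spread uniformly over a sphere. The exchange term of Hartree-Fock theory poses a similar problem, which is solved in \cite{HS,HLLS} using conservation of the squared angular momentum. This conservation law fails in HFB theory.

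We keep two ingredients of \cite{FL}: dilations and Newton's theorem. But we never differentiate a moment of the kinetic energy. Instead we bend the dilation field at a scale $R$, replacing $x$ by
\begin{equation}\label{eq:X}
X_R(x)=(1-\theta(x))\,x, \qquad \mbox{where} \quad \theta(x)=\frac{|x|}{R+|x|}.
\end{equation}
The truncated moment $\Dd_R\approx\langle\theta K\rangle$ then appears by itself, with a favourable sign. Up to lower-order terms, the expected value $a_R$ of $X_R\cdot p$ satisfies
\[
\dot a_R\le E-\delta\,\Dd_R+\frac{\kappa N^2}{R}, \qquad |a_R|\le R\,\Dd_R ,
\]
with some $\delta>0$. A pair now enters through its potential energy $\kappa/\ell$ only, and this is dominated by its kinetic energy. For a fixed large $R$, these inequalities merely force $-a_R$ to grow at the exponential rate $\delta/R$. We obtain a contradiction in finite time by letting $R$ shrink to zero at a small constant speed.

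\subsection{Hartree-Fock-Bogoliubov Equations}
Let $q\ge1$ be the number of spin states, $\hh=L^2(\RR^3;\CC^q)$, and $K=\sqrt{-\Delta+m^2}$ with $m\ge0$. The interaction is $\kappa V(x-y)$ with $\kappa>0$. As in \cite{HLLS}, we allow for a regular correction to Newton's potential:
\[
V(z)=-\frac1{|z|}+w(|z|),\qquad \sup_{r\ge0}\big(r|w(r)|+(1+r^2)^{1+\eps_0}|w'(r)|\big)<\infty ,
\]
where $w\in C^1[0,\infty)$ is real and $\eps_0>0$. The main case is $w=0$.

A {\em state} consists of a self-adjoint trace-class operator $\gamma$ on $\hh$ and an antisymmetric pair wave function $\alpha\in\hh\otimes\hh$. We identify $\alpha$ with the operator having kernel $\alpha(x,y)$, and we require
\begin{equation}\label{eq:Gamma}
0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline\gamma\end{pmatrix}\le1 .
\end{equation}
Since $\Gamma^2\le\Gamma$, this implies $\alpha\alpha^*\le\gamma\le 1$. Let $\rho(x)=\Tr_{\CC^q}\gamma(x,x)$ be the density, and put
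\[
H=K+W,\qquad W=\kappa V*\rho-\kappa V(x-y)\gamma(x,y),\qquad \Pi=\kappa V(x-y)\alpha(x,y).
\]
The last term in $W$ stands for the operator with that kernel. Writing $B_x$ and $B_y$ for an operator $B$ acting on the first and second variable, the HFB equations are
\begin{equation}\label{eq:HFB}\tag{HFB}
\left\{\begin{array}{l}
i\partial_t\gamma=[H,\gamma]+\Pi\alpha^*-\alpha\Pi^*,\\[1mm]
i\partial_t\alpha=(H_x+H_y)\alpha+(1-\gamma_x-\gamma_y)\Pi .
\end{array}\right.
\end{equation}
Equivalently, $i\partial_t\Gamma=[F,\Gamma]$ with $F=\big(\begin{smallmatrix}H&\Pi\\ \Pi^*&-\overline H\end{smallmatrix}\big)$. For $\alpha\equiv0$ these are the Hartree-Fock equations.

\subsection{Conserved Quantities}
The particle number $N=\Tr\gamma$ and the energy
\[
\En(\gamma,\alpha)=\Tr K\gamma+\frac\kappa2\iint V(x-y)\,\rr(x,y)\,\dd x\,\dd y
\]
are conserved. Here
\[
\rr(x,y)=\rho(x)\rho(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2
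\]
is the pair density, with spin indices summed. By the Cauchy-Schwarz inequality and $\alpha\alpha^*\le\gamma$,
\begin{equation}\label{eq:rho2}
0\le\rr\le\rho(x)\rho(y)+|\alpha(x,y)|^2,\qquad \iint\rr\le N(N+1).
\end{equation}

\subsection{Notation}
We write $p=-i\nabla$, $\Lambda=\sqrt{1-\Delta}$ and $z=x-y$. The norm of $L^2$ is $\|\cdot\|$, the trace norm is $\|\cdot\|_1$, and scalar products are linear in the second entry. We abbreviate $H^{a,b}=H^a\otimes H^b$ for tensor products of Sobolev spaces over $\RR^3$. The {\em energy space} $\Kk$ is the set of states for which
\[
\|\Lambda^{1/2}\gamma\Lambda^{1/2}\|_1+\|\alpha\|_{H^{1/2}(\RR^6)}
\]
is finite, with the topology given by this norm. A {\em solution} on an interval $I$ is a continuous map $I\to\Kk$ that satisfies (HFB) in the sense of distributions and along which $N$ and $E=\En(\gamma,\alpha)$ are constant. We will often use Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ and Hardy's inequality $|x|^{-2}\le4p^2$ on $L^2(\RR^3)$.

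\section{Main Results}

Two constants appear in our statements:
\[
\kappa_q=\begin{cases}\pi/2&\mbox{if $q=1$,}\\ 2/\pi&\mbox{if $q\ge2$,}\end{cases}
\qquad\quad \omega=\sup_{r\ge0}\,\max\{0,-w(r)-rw'(r)\}.
\]
Note that $\kappa_1>4/\pi$, and that $\omega=0$ for purely Newtonian forces.

\subsection{Initial-Value Problem}

\begin{proposition}[{\bf Local theory}]\label{prop:lwp}
Let $(\gamma_0,\alpha_0)\in\Kk$.

{\em (a) (\cite[Theorem 3]{HLLS})} If $q=1$ and $\kappa<4/\pi$, there is a unique maximal solution on an interval $[0,T)$ with these initial data. If $T<\infty$, then $\Tr K\gamma(t)\to\infty$ as $t\to T-$.

{\em (b)} If $q\ge1$, $\kappa<\kappa_q$ and $\Tr(-\Delta)\gamma_0<\infty$, there is a unique maximal solution on an interval $[0,T)$ with these initial data that is continuous in the norm $\|\Lambda\gamma\Lambda\|_1+\|\alpha\|_{H^1}$. If $T<\infty$, then $\Tr(-\Delta)\gamma(t)\to\infty$ as $t\to T-$.
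\end{proposition}

\begin{remark*}{\em
The proof of (a) is only indicated in \cite{HLLS}. We use (a) solely for case (a) of Theorem \ref{th:blowup}. Part (b) is proved in Appendix B.}
\end{remark*}

\subsection{Finite-Time Blow-Up}

Our central result bounds the lifespan of any solution with radial density and negative energy. Its proof uses neither uniqueness nor additional regularity.

\begin{theorem}[{\bf Bound on the lifespan}]\label{th:life}
Let $(\gamma,\alpha)$ be a solution of (HFB) on an interval $I$ whose density is radial at all times. Assume either that $\kappa<\kappa_q$, and put $\delta=1-\kappa/\kappa_q$, or that $\alpha\equiv0$, and put $\delta=1$. If
\[
E_*:=E+\frac\kappa2\,\omega N(N+1)<0,
\]
then the length of $I$ is at most
\[
T_*:=\frac{16N}{\delta\,|E_*|}\Big(\kappa N+\frac{24}\delta\Big).
\]
\end{theorem}

We call a state {\em spherically symmetric} if $\gamma(Ox,Oy)=\gamma(x,y)$ and $\alpha(Ox,Oy)=\alpha(x,y)$ for all $O\in SO(3)$.

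\begin{theorem}[{\bf Radial blow-up for (HFB) with negative energy}]\label{th:blowup}
In either case of Proposition \ref{prop:lwp}, suppose that $(\gamma_0,\alpha_0)$ is spherically symmetric with $E_*<0$. (For $w=0$ this means $\En(\gamma_0,\alpha_0)<0$.) Then $T\le T_*<\infty$. Thus, as $t\to T-$, we have $\Tr K\gamma(t)\to\infty$ in case {\em (a)}, and $\Tr(-\Delta)\gamma(t)\to\infty$ in case {\em (b)}.
\end{theorem}

\begin{remarks*}{\em
1) The closest earlier result is due to Hainzl, Lenzmann, Lewin and Schlein \cite{HLLS}. They proved blow-up for a modified HFB model in which the angular momentum is cut off, and they left the full equations open. Case (a) settles their problem in the setting in which they formulated it. We are not aware of any earlier blow-up result for (HFB) with $\alpha\neq0$.

2) With spin, our method does not reach the couplings $2/\pi\le\kappa<4/\pi$, and that range remains open. The physical value of $\kappa$ is of order $10^{-38}$.

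3) For $\alpha\equiv0$, Theorem \ref{th:life} holds for all $\kappa$, and the proof allows $N^2$ in place of $N(N+1)$. This removes the hypothesis $\Tr(|x|^4-\Delta+|x\wedge p|^2)\gamma_0<\infty$ from the Hartree-Fock blow-up theorem \cite[Theorem 2]{HLLS}. If $m=0$ and $w=0$, scaling shows that the power $|E|^{-1}$ in $T_*$ is optimal.

4) Admissible data with pairing exist for every $\kappa$. As in \cite{FL}, let $P$ project onto $n$ lowest Dirichlet modes of the ball $|x|<r$, forming complete shells. Its energy is at most $(Cn^{4/3}-\frac\kappa4n(n-1))/r+O(1)$ as $r\to0$. Take real, radial, orthonormal test functions $f_1,f_2$ supported in $|x|>1$, and put
\[
\gamma_0=P+\tfrac12\big(|f_1\rangle\langle f_1|+|f_2\rangle\langle f_2|\big),\qquad \alpha_0=\tfrac12(f_1\otimes f_2-f_2\otimes f_1).
\]
For large fixed $n$, the energy of this state tends to $-\infty$ as $r\to0$.

5) Localized virial identities go back to Ogawa and Tsutsumi \cite{OT}, and were adapted to fractional Laplacians in \cite{BHL}. Nguyen and Dinh \cite{ND1,ND2} recently obtained finite-time blow-up by exploiting the weighted kinetic energy that localization produces. Their equations have order greater than one, in contrast to (HFB). Time-dependent localization radii appear, for instance, in \cite{MRS}. See also Liu \cite{Liu} for a localized virial proof of blow-up for the Zakharov system.}
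\end{remarks*}

Our last result locates the singularity. We define the {\em Chandrasekhar number} $\Ncr$ as the supremum of all $N'\geq 0$ for which there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:Ncr}
\frac\kappa2\iint\frac{\rr(x,y)}{|x-y|}\,\dd x\,\dd y\le(1-\eta)\Tr|p|\gamma\quad\mbox{for all states in $\Kk$ with $\Tr\gamma\le N'$.}
\end{equation}
Solutions with $N<\Ncr$ have bounded kinetic energy. For $\kappa<\kappa_q$, Lemma \ref{lem:kato} and the inequalities of Daubechies \cite{Dau} and Hardy-Littlewood-Sobolev give $\Ncr\ge c\,\kappa^{-3/2}$, with $c>0$ depending only on $q$; compare \cite{LL}.

\begin{theorem}[{\bf Concentration at the centre}]\label{th:conc}
Let $\kappa<\kappa_q$, and let $(\gamma,\alpha)$ be a solution on $[0,T)$ with radial density such that $\Tr K\gamma(t)\to\infty$ as $t\to T-$. If $r(t)>0$ satisfies $r(t)\Tr K\gamma(t)\to\infty$, then
\[
\liminf_{t\to T-}\int_{|x|<r(t)}\rho(t,x)\,\dd x\ge\Ncr .
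\]
\end{theorem}

\begin{remark*}{\em
For states without pairing, concentration in fixed balls was shown in \cite{FL} by a compactness argument; see also \cite{LL2}. Our proof is a direct energy estimate.}
\end{remark*}

\section{Proof of Main Results}

Throughout this section, $R>0$, and $X=X_R$ and $\theta$ are given by (\ref{eq:X}). With $\hat x=x/|x|$, we have
\begin{equation}\label{eq:theta}
|\nabla\theta|=\frac{\theta(1-\theta)}{|x|}\le\frac{\theta}{|x|}\le\frac1R,\qquad
1-DX=\theta+\theta(1-\theta)\,\hat x\otimes\hat x .
\end{equation}
Hence $X\in W^{2,\infty}$ and $0\le DX\le1-\theta$. Also, $\dv X=3-4\theta+\theta^2$, so that
\begin{equation}\label{eq:divX}
|\nabla\dv X|\le\min\{4\theta,1\}/|x| .
\end{equation}
For a vector field $Z\in W^{1,\infty}$ we put $A_Z=\frac12(Z\cdot p+p\cdot Z)$. By duality and interpolation, $A_Z$ maps $H^{1/2}$ to $H^{-1/2}$ with norm at most $C\|Z\|_{W^{1,\infty}}$. We write $A=A_X$.

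\subsection{Proof of Theorem \ref{th:life}}

\subsubsection*{Step 1: A moment of the kinetic energy}
We use the extension to a half-space, as in \cite{CS}. For $u\in H^{1/2}$ and $h>0$, put
\[
u_h=e^{-hK}u,\qquad e(u)=|\partial_hu_h|^2+|\nabla u_h|^2+m^2|u_h|^2,
\]
and let $\int_+$ denote integration over $(x,h)\in\RR^3\times(0,\infty)$. The spectral theorem and Kato's inequality give
\begin{equation}\label{eq:ext}
\langle u,Ku\rangle=\int_+e(u)=2\int_+\big(|\nabla u_h|^2+m^2|u_h|^2\big),\qquad
\int_+\frac{|u_h|^2}{|x|}\le\frac\pi4\|u\|^2 .
\end{equation}
The moment we work with is the nonnegative quadratic form
\[
D[u]=\int_+\theta\,e(u)\le\langle u,Ku\rangle .
\]

The commutator $i[K,A]$ is the Hermitian form $\Cc(f,g)=\langle Kf,iAg\rangle+\langle iAf,Kg\rangle$ on $H^1$. Since $A$ is symmetric, $-\frac{\dd}{\dd h}\Cc(u_h,u_h)=2\re\langle-\Delta u_h,iAu_h\rangle$. Integrating by parts in $x$, and then integrating over $h$, we find
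\begin{equation}\label{eq:C}
\Cc(u,u)=\int_+\Big(2\,\nabla\overline{u}_h\cdot(DX)\nabla u_h+\re\,\overline{u}_h\,\nabla\dv X\cdot\nabla u_h\Big).
\end{equation}
By (\ref{eq:divX}) and Hardy's inequality, $|\Cc(u,u)|\le2\langle u,Ku\rangle$. So $\Cc$ extends to a bounded form on $H^{1/2}$, on which (\ref{eq:C}) remains valid.

\begin{lemma}\label{lem:kin}
Let $u\in H^{1/2}$, $D=D[u]$ and $n=\|u\|^2/R$.

{\em (i)} We have $\langle u,Ku\rangle-\Cc(u,u)\ge D-4\sqrt{nD}-\frac12n$.

{\em (ii)} If $Z\in W^{1,\infty}$ obeys $|Z|\le\theta$ and $|\dv Z|\le3\theta/|x|$, then $|\langle u,A_Zu\rangle|\le D+3\sqrt{nD}$.

{\em (iii)} If $g\in H^1_{\mathrm{loc}}$ is real and bounded with $|\nabla g|^2\le(4R|x|)^{-1}$, then
\[
\big\||p|^{1/2}gu\big\|\le\Big(\int_+g^2e(u)\Big)^{1/2}+\tfrac12\sqrt n .
\]
\end{lemma}

\noindent{\em Proof.} By (\ref{eq:theta}) and (\ref{eq:ext}), $\int_+\theta|x|^{-2}|u_h|^2\le n$. Hence
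\begin{equation}\label{eq:cross}
\int_+\frac\theta{|x|}\,|u_h|\,e(u)^{1/2}\le\sqrt{nD}.
\end{equation}

(i) From (\ref{eq:theta})--(\ref{eq:cross}) we get
\[
\langle u,Ku\rangle-\Cc(u,u)\ge2\int_+\theta\big(|\nabla u_h|^2+m^2|u_h|^2\big)-4\sqrt{nD}
=D-\int_0^\infty\phi\,\dd h-4\sqrt{nD},
\]
where $\phi(h)=\int\theta\,(|\partial_hu_h|^2-|\nabla u_h|^2-m^2|u_h|^2)\,\dd x$. The equation $(\partial_h^2+\Delta-m^2)u_h=0$ yields
\[
\phi'(h)=2\re\int\partial_h\overline{u}_h\,\nabla\theta\cdot\nabla u_h\,\dd x,\qquad\mbox{so}\quad|\phi'(h)|\le\frac2R\|Ku_h\|^2 .
\]
As $\phi(\infty)=0$ and $\int_0^\infty h\|Ku_h\|^2\dd h=\frac14\|u\|^2$, we conclude that $\int_0^\infty|\phi|\,\dd h\le\frac12n$.

(ii) Differentiating $\langle u_h,A_Zu_h\rangle$ in $h$, we obtain
\[
|\langle u,A_Zu\rangle|\le2\int_+|\partial_hu_h|\big(|Z||\nabla u_h|+\tfrac12|\dv Z||u_h|\big).
\]
Now use (\ref{eq:cross}).

(iii) For $f\in H^1(0,\infty)$ and $k>0$ we have $k|f(0)|^2\le\int_0^\infty(|f'|^2+k^2|f|^2)\,\dd h$. Applied to the Fourier transform of $gu_h$, this gives $\||p|^{1/2}gu\|^2\le\int_+|\nabla_{x,h}(gu_h)|^2$. The claim follows from the product rule, because $\int_+|\nabla g|^2|u_h|^2\le n/4$ by (\ref{eq:ext}). \hfill$\blacksquare$

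\medskip
For a state in $\Kk$ we write $\gamma=\sum_j\lambda_j|\varphi_j\rangle\langle\varphi_j|$ with orthonormal $\varphi_j$ and $\lambda_j>0$, and we set
\[
\Dd=\sum_j\lambda_jD[\varphi_j],\qquad \nu=\frac NR .
\]
By the Cauchy-Schwarz inequality, the estimates of Lemma \ref{lem:kin} can be summed over $j$. They then hold for $\gamma$, with $\Dd$ and $\nu$ in place of $D$ and $n$.

\subsubsection*{Step 2: The interaction away from the centre}

\begin{lemma}\label{lem:pot}
Let $(\gamma,\alpha)\in\Kk$ have a radial density, and let $\delta$ be as in Theorem \ref{th:life}. Then
\[
\frac\kappa2\iint\frac{\theta(x)+\theta(y)}{|x-y|}\,\rr\,\dd x\,\dd y\le(1-\delta)\Dd+\sqrt{\nu\Dd}+\Big(\kappa N+\frac54\Big)\nu .
\]
\end{lemma}

\noindent{\em Proof.} We use (\ref{eq:rho2}). Newton's theorem \cite[Theorem 9.7]{LiebLoss} gives $|x|^{-1}*\rho\le N/|x|$. So the term $\rho(x)\rho(y)$ contributes at most
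\[
\kappa N\int\frac{\theta}{|x|}\,\rho\,\dd x\le\kappa N\nu .
\]
This finishes the proof if $\alpha=0$.

For the pairing term, assume $\kappa<\kappa_q$ and let $g(x,y)=\min\{\theta(x),\theta(y)\}^{1/2}$. Since $g$ is symmetric, $g\alpha$ is antisymmetric. Moreover, $\theta(x)+\theta(y)\le2g^2+|x-y|/R$ and $\|\alpha\|^2\le N$. By Lemma \ref{lem:kato} in Appendix A, the pairing term is thus at most
\[
\frac\kappa2\,\nu+\kappa\iint\frac{|g\alpha|^2}{|x-y|}\,\dd x\,\dd y\le\nu+\frac\kappa{\kappa_q}\big\||p_x|^{1/2}g\alpha\big\|^2 .
\]
For fixed $y$ we have $g^2\le\theta(x)$ and $|\nabla_xg|^2\le|\nabla\sqrt\theta|^2\le(4R|x|)^{-1}$. We apply Lemma \ref{lem:kin}(iii) to $\alpha(\cdot,y)$ and integrate over $y$. Since $D$ is nonnegative and $\alpha\alpha^*\le\gamma$, we have $\int D[\alpha(\cdot,y)]\,\dd y\le\Dd$. Therefore
\[
\big\||p_x|^{1/2}g\alpha\big\|^2\le\big(\sqrt\Dd+\tfrac12\sqrt\nu\big)^2 .
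\]
As $\kappa/\kappa_q=1-\delta<1$, the lemma follows. \hfill$\blacksquare$

\subsubsection*{Step 3: The dilation identity in the energy space}

\begin{lemma}\label{lem:virial}
For any solution and fixed $R$, the function $a(t)=\Tr A\gamma(t)$ is $C^1$, and
\begin{equation}\label{eq:virial}
\dot a=\sum_j\lambda_j\Cc(\varphi_j,\varphi_j)-\frac\kappa2\iint\nabla V(x-y)\cdot\big(X(x)-X(y)\big)\,\rr\,\dd x\,\dd y .
\end{equation}
\end{lemma}

Formally this is a commutator calculation. But $\langle V\alpha,A_x\alpha\rangle$ is not defined for $\alpha\in H^{1/2}$, and only the sum $A_x+A_y$ has a good commutator with $V$. We replace $A$ by a difference quotient of its unitary group, as is customary in Mourre theory. We then add a term quadratic in $\alpha$ that restores the cancellation.

\medskip
\noindent{\em Proof.} {\em Mapping properties.} Multiplication by $V(x-y)$ is bounded as a map
\begin{equation}\label{eq:V}
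H^{1/2,0}\to H^{-1/2,0},\qquad H^{1,0}\to H^{1,-1},\qquad H^{1/2,1/2}\to H^{1/2,-1/2}.
\end{equation}
The first statement is Kato's inequality. For the second, write $\nabla_x(V\psi)=V\nabla_x\psi+(\nabla V)\psi$ and note that $|\nabla V|\le C(1+|z|^{-1})^2$. Then use Hardy's inequality in $x$ and its dual in $y$. The third follows by interpolating the second with $V:H^{0,1}\to H^{0,0}$. Since
\begin{equation}\label{eq:W}
\langle f,Wg\rangle=\kappa\sum_j\lambda_j\big\langle f\otimes\varphi_j,V(g\otimes\varphi_j-\varphi_j\otimes g)\big\rangle ,
\end{equation}
the symmetric operator $W$ is bounded on $H^{1/2}$, hence also on $H^{-1/2}$ and $L^2$. Furthermore, $\gamma$ maps $H^{-1/2}$ to $H^{1/2}$, so $\gamma_x\Pi\in H^{1/2,0}$. In particular, $\Lambda^{-1/2}\gamma\Lambda^{-1/2}$ is $C^1$ in trace norm, and $\alpha$ is $C^1$ in $H^{-1/2}(\RR^6)$.

{\em Two identities.} Let $B$ be bounded on $H^{1/2}$ and on $H^{-1/2}$. Put $\psi_{jk}=\varphi_j\otimes\varphi_k-\varphi_k\otimes\varphi_j$. We use the abbreviation
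\[
\langle\!\langle G\rangle\!\rangle=\sum_{j<k}\lambda_j\lambda_k\langle\psi_{jk},G\psi_{jk}\rangle+\langle\alpha,G\alpha\rangle ,
\]
which equals $\iint G\rr$ when $G$ is a function. From (HFB), (\ref{eq:W}) and antisymmetry we obtain
\begin{align*}
\frac1i\frac{\dd}{\dd t}\Tr B\gamma&=\Tr[K,B]\gamma+\frac\kappa2\langle\!\langle[V,B_x+B_y]\rangle\!\rangle,\\
\frac1{2i}\frac{\dd}{\dd t}\langle\alpha,B_xB_y\alpha\rangle&=\frac\kappa2\langle\alpha,[V,B_xB_y]\alpha\rangle+\langle\alpha,[H,B]_xB_y\alpha\rangle\\
&\quad-\langle\gamma_x\Pi,B_xB_y\alpha\rangle+\langle\alpha,B_xB_y\gamma_x\Pi\rangle .
\end{align*}
All commutators are understood as forms on $H^{1/2}$. To justify these formulas, replace $B$ by $JBJ$ with $J=(1+\Lambda/n)^{-1}$, integrate in time, and let $n\to\infty$.

{\em Choice of $B$.} Let $\Phi_\eps$ be the flow of $X$, and let $S_\eps f=(\det D\Phi_\eps)^{1/2}f\circ\Phi_\eps$, so that $S_\eps=e^{i\eps A}$. Because $X\in W^{2,\infty}$, this is a strongly continuous group on $H^1$, and hence on $H^s$ for $|s|\le1$. We take $B=S_\eps-1$. Then
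\[
B=i\int_0^\eps AS_\tau\,\dd\tau,\qquad\langle f,[K,B]g\rangle=\int_0^\eps\Cc(S_{\tau-\eps}f,S_\tau g)\,\dd\tau .
\]
These formulas hold on $H^1$ by differentiation in $\tau$, and on $H^{1/2}$ by density. They show that $B$, $B^*$ and $[H,B]$ have norm $O(\eps)$ as maps $H^{1/2}\to H^{-1/2}$. In addition, $B$ and $B^*$ tend to zero strongly on $L^2$ and on $H^{1/2}$.

Now consider
\[
a_\eps(t)=\frac1{i\eps}\Big(\Tr B\gamma+\frac12\langle\alpha,B_xB_y\alpha\rangle\Big).
\]
Since $B_x+B_y+B_xB_y=S_\eps\otimes S_\eps-1$, the two identities give
\begin{equation}\label{eq:aeps}
\dot a_\eps=\frac1\eps\Tr[K,B]\gamma+\frac\kappa{2\eps}\langle\!\langle[V,S_\eps\otimes S_\eps]\rangle\!\rangle+\frac1\eps\mathcal R_\eps,
\end{equation}
where
\begin{align*}
\mathcal R_\eps&=\langle\alpha,[H,B]_xB_y\alpha\rangle-\langle\gamma_x\Pi,B_xB_y\alpha\rangle+\langle\alpha,B_xB_y\gamma_x\Pi\rangle\\
&\quad-\frac\kappa2\sum_{j<k}\lambda_j\lambda_k\Big(\langle V\psi_{jk},B_xB_y\psi_{jk}\rangle-\langle B_x^*B_y^*\psi_{jk},V\psi_{jk}\rangle\Big).
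\end{align*}

{\em The limit $\eps\to0$.} In each term of $\mathcal R_\eps$, the operator acting on $x$ supplies a factor $O(\eps)$, while the one acting on $y$ tends to zero strongly. For the first line we use that $\alpha,\gamma_x\Pi\in H^{1/2,0}$. For the second we use the last bound in (\ref{eq:V}) and $\sum_j\lambda_j\|\varphi_j\|_{H^{1/2}}^2<\infty$. Hence $\mathcal R_\eps=o(\eps)$. For the same reason, $a_\eps(t)\to a(t)$.

The first term in (\ref{eq:aeps}) converges to $\sum_j\lambda_j\Cc(\varphi_j,\varphi_j)$. For the second, we note that
\[
\eps^{-1}[V,S_\eps\otimes S_\eps]=\frac{V(x-y)-V(\Phi_\eps(x)-\Phi_\eps(y))}{\eps}\;S_\eps\otimes S_\eps .
\]
As $X$ is Lipschitz, the quotient is bounded by $C(1+|z|^{-1})$ for $|\eps|\le1$. It converges almost everywhere to $-\nabla V(x-y)\cdot(X(x)-X(y))$. By Kato's inequality and the strong continuity of $S_\eps\otimes S_\eps$ on $H^{1/2}(\RR^6)$, we may pass to the limit.

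All bounds are locally uniform in $t$, so dominated convergence yields (\ref{eq:virial}) in integrated form. The right side of (\ref{eq:virial}) is continuous on $\Kk$, and the lemma follows. \hfill$\blacksquare$

\subsubsection*{Step 4: The differential inequality}
Define $\sigma(x,y)$ by
\[
\big(X(x)-X(y)\big)\cdot(x-y)=(1-\sigma)|x-y|^2 .
\]
Then $0\le\sigma\le1$, since $0\le DX\le1$. An explicit calculation gives
\[
\sigma=\frac{\theta(x)+\theta(y)}2+\frac{R(|x|+|y|)}{2(R+|x|)(R+|y|)}\,\frac{(|x|-|y|)^2}{|x-y|^2}\le\theta(x)+\theta(y).
\]
Using conservation of energy, we rewrite (\ref{eq:virial}) as
\begin{align*}
\dot a&=E-\sum_j\lambda_j\big(\langle\varphi_j,K\varphi_j\rangle-\Cc(\varphi_j,\varphi_j)\big)+\frac\kappa2\iint\frac\sigma{|z|}\,\rr\\
&\quad-\frac\kappa2\iint\Big(\sigma w+(1-\sigma)(w+|z|w')\Big)\rr ,
\end{align*}
where $w$ and $w'$ are evaluated at $|z|$. We have $w+rw'\ge-\omega$. Since $w(r)$ is the mean value of $(sw(s))'$ over $[0,r]$, also $w\ge-\omega$. By (\ref{eq:rho2}), the last line is therefore at most $\frac\kappa2\omega N(N+1)$. Lemma \ref{lem:kin}(i) and Lemma \ref{lem:pot} now imply
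\begin{equation}\label{eq:dt}
\dot a\le E_*-\delta\Dd+5\sqrt{\nu\Dd}+(\kappa N+2)\nu .
\end{equation}

\subsubsection*{Step 5: Varying the radius}
Put $b(t,R)=R\Tr A_{X_R}\gamma(t)$. The map $R\mapsto X_R$ is $C^1$ with values in $W^{1,\infty}$, so $\partial_Rb$ exists and is jointly continuous. We have
\[
X_R=R\,\theta\hat x,\qquad\partial_RX_R=\theta^2\hat x .
\]
The fields $\theta\hat x$ and $\theta^2\hat x$ have divergences $\theta(3-\theta)/|x|$ and $2\theta^2(2-\theta)/|x|$. Both satisfy the hypotheses of Lemma \ref{lem:kin}(ii), whence
\begin{equation}\label{eq:dR}
|b|\le R^2\big(\Dd+3\sqrt{\nu\Dd}\big),\qquad|\partial_Rb|\le2R\big(\Dd+3\sqrt{\nu\Dd}\big).
\end{equation}

Let $[t_0,t_1]\subset I$ have length $L>0$, and choose
\[
R(t)=\frac\delta4\min\{t-t_0,\;t_1-t\}.
\]
At every $t\in(t_0,t_1)$ other than the midpoint, the chain rule, (\ref{eq:dt}) and (\ref{eq:dR}) give
\begin{align*}
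\frac{\dd}{\dd t}\,b(t,R(t))&\le R\Big(E_*-\frac\delta2\Dd+\frac{13}2\sqrt{\nu\Dd}+(\kappa N+2)\nu\Big)\\
&\le R(t)E_*+N\Big(\kappa N+\frac{24}\delta\Big).
\end{align*}
In the last step we maximized over $\Dd\ge0$ and used $R\nu=N$. On $[t_0,t_1]$, the quantity $\Dd\le\Tr K\gamma(t)$ is bounded. So (\ref{eq:dR}) shows that $b(t,R(t))$ tends to zero at both endpoints. Integration over $(t_0,t_1)$ yields
\[
0\le\frac{\delta L^2}{16}\,E_*+LN\Big(\kappa N+\frac{24}\delta\Big).
\]
Since $E_*<0$, this says that $L\le T_*$. Theorem \ref{th:life} is proved. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:blowup}}
The equations (HFB) are invariant under rotations. By uniqueness, the solution stays spherically symmetric, so its density is radial. In both cases of Proposition \ref{prop:lwp} we have $\kappa<\kappa_q$, because $4/\pi<\pi/2$. Theorem \ref{th:life} gives $T\le T_*$, and the remaining assertions follow from Proposition \ref{prop:lwp}. \hfill$\blacksquare$

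\subsection{Proof of Theorem \ref{th:conc}}
Suppose that $\int_{|x|<r(t)}\rho\le N''<\Ncr$ along a sequence of times tending to $T$. Fix $\eps>0$ such that $N':=N''+\eps N<\Ncr$, and let $\eta$ be as in (\ref{eq:Ncr}). At each of these times we take $R=\eps r(t)$ and $\chi=\sqrt{1-\theta}$. Since $\chi^2\le\eps$ for $|x|\ge r(t)$, we have $\int\chi^2\rho\le N'$.

The localized pair $(\chi\gamma\chi,\chi\alpha\chi)$ belongs to $\Kk$. Indeed, its matrix (\ref{eq:Gamma}) is $\Gamma'=\chi\Gamma\chi+\mathrm{diag}(0,\theta)\geq 0$, and $1-\Gamma'=\chi(1-\Gamma)\chi+\mathrm{diag}(\theta,0)\geq 0$. Its pair density is $\chi(x)^2\chi(y)^2\rr$.

Put $\Tt=\Tr K\gamma$. By (\ref{eq:ext}), $\sum_j\lambda_j\int_+\chi^2e(\varphi_j)=\Tt-\Dd$. As $|\nabla\chi|^2\le(4R|x|)^{-1}$, we infer from (\ref{eq:Ncr}) and Lemma \ref{lem:kin}(iii) that
\[
\frac\kappa2\iint\frac{\chi(x)^2\chi(y)^2}{|x-y|}\,\rr\le(1-\eta)\Big(\sqrt{\Tt-\Dd}+\tfrac12\sqrt\nu\Big)^2 .
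\]
The rest of the Newtonian energy is controlled by Lemma \ref{lem:pot}, because
\[
1\le\chi(x)^2\chi(y)^2+\theta(x)+\theta(y).
\]
Adding the two estimates, we arrive at
\[
E\ge\min\{\eta,\delta\}\,\Tt-2\sqrt{\nu\Tt}-(\kappa N+2)\nu-\frac\kappa2\|w\|_{L^\infty}N(N+1).
\]
By hypothesis, $\Tt\to\infty$ and $\nu/\Tt=N/(\eps r(t)\Tt)\to0$. Hence the right side tends to $+\infty$, which contradicts conservation of energy. \hfill$\blacksquare$

\begin{appendix}

\section{Kato's Inequality for Pairs}

The improvement of Kato's inequality in higher angular momentum channels is known; see, e.\,g., \cite{Yaf}. We include a proof of the version that we need.

\begin{lemma}\label{lem:kato}
Every antisymmetric $\beta\in\hh\otimes\hh$ satisfies
\[
\iint\frac{|\beta(x,y)|^2}{|x-y|}\,\dd x\,\dd y\le\frac1{\kappa_q}\big\||p_x|^{1/2}\beta\big\|^2 .
\]
\end{lemma}

\noindent{\em Proof.} For $q\ge2$ this is Kato's inequality in $x$. Let $q=1$. For fixed $x+y$, the function $\beta$ is odd in $z$. The momentum conjugate to $z$ obeys $|p_z|\le\frac12(|p_x|+|p_y|)$. By antisymmetry, it therefore suffices to show that $\langle f,|z|^{-1}f\rangle\le\frac2\pi\langle f,|p|f\rangle$ for odd $f\in H^{1/2}(\RR^3)$.

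Expand $\hat f(k)=|k|^{-2}\sum g_{\ell\mu}(\log|k|)Y_{\ell\mu}(k/|k|)$ in spherical harmonics, where only $\ell\ge1$ occurs. Then $\langle f,|p|f\rangle=\sum\|g_{\ell\mu}\|_{L^2(\RR)}^2$. In Fourier space, $|z|^{-1}$ has the kernel $(2\pi^2)^{-1}|k-k'|^{-2}$, so
\[
\langle f,|z|^{-1}f\rangle=\frac1\pi\sum_{\ell,\mu}\iint\overline{g_{\ell\mu}(s)}\,Q_\ell(\cosh(s-s'))\,g_{\ell\mu}(s')\,\dd s\,\dd s' .
\]
Here $Q_\ell$ are the Legendre functions of the second kind, and $0\le Q_\ell\le Q_1$ on $(1,\infty)$ for $\ell\ge1$. For $s>0$, the function $Q_1(\cosh s)$ is the derivative of $\sinh s\,\log\coth(s/2)$, which increases from $0$ to $1$. Thus $\int_\RR Q_1(\cosh s)\,\dd s=2$, and Young's inequality completes the proof. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:lwp}(b)}

Put $\zeta=\gamma-\alpha\alpha^*$, $Y=(\gamma_x+\gamma_y)\Pi$ and $H^{(2)}=K_x+K_y+\kappa V$. In these variables, (HFB) reads
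\begin{align*}
i\partial_t\zeta&=[K,\zeta]+[W,\zeta]+Y\alpha^*-\alpha Y^*,\\
i\partial_t\alpha&=H^{(2)}\alpha+(W_x+W_y)\alpha-Y .
\end{align*}
We solve this system for self-adjoint $\zeta$ and antisymmetric $\alpha$, in the Banach space with norm $\|\Lambda\zeta\Lambda\|_1+\|\alpha\|_{H^1}$.

Hardy's inequality in $z$ gives $\||z|^{-1}\beta\|\le\|(K_x+K_y)\beta\|$. For $q=1$ and antisymmetric $\beta$, the right side can be divided by $3$, since $p^2\ge\frac94|z|^{-2}$ on odd functions. As $\kappa<\kappa_q$, the Kato-Rellich theorem shows that $H^{(2)}$ is self-adjoint on the antisymmetric functions in $H^1(\RR^6)$. So the linear terms generate a strongly continuous group on our space.

By (\ref{eq:W}) and the second bound in (\ref{eq:V}), $W$ is bounded on $H^1$ and on $L^2$, with norm at most $C\|\Lambda\gamma\Lambda\|_1$. The same bound, with $x$ and $y$ exchanged, gives $\Pi\in H^{-1,1}$. Hence $\gamma_x\Pi\in H^{1,1}$ and $Y\in H^1(\RR^6)$. The nonlinear terms are thus continuous polynomials on our space. The contraction principle yields a unique maximal solution, whose norm diverges as $t\to T-$ if $T<\infty$.

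The operator $F-\mathrm{diag}(K,-K)$ is bounded, self-adjoint and continuous in $t$. Therefore $\Gamma(t)$ is unitarily equivalent to $\Gamma(0)$, and (\ref{eq:Gamma}) persists. In particular $\alpha\alpha^*\le\gamma$, so $\Tr(1-\Delta)\gamma$ controls the norm. Finally, $K\gamma K$ is trace class and $\Pi,H_x\alpha\in L^2$, which justifies the calculations
\begin{align*}
\frac{\dd N}{\dd t}&=2\im\langle\alpha,\Pi\rangle=0,\\
\frac{\dd\En}{\dd t}&=\Tr H\partial_t\gamma+\re\langle\Pi,\partial_t\alpha\rangle=-2\im\langle\Pi,H_x\alpha\rangle+2\im\langle\Pi,H_x\alpha\rangle=0 .
\end{align*}
This completes the proof. \hfill$\blacksquare$

\end{appendix}

\end{document}
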